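\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\calA}{\mathcal A}\nc{\calB}{\mathcal B}\nc{\calC}{\mathcal C}
\nc{\calG}{\mathcal G}\nc{\calH}{\mathcal H}\nc{\calL}{\mathcal L}
\nc{\calU}{\mathcal U}
\nc{\bbA}{\mathbb A}\nc{\bbF}{\mathbb F}\nc{\bbG}{\mathbb G}\nc{\bbZ}{\mathbb Z}
\nc{\Ql}{{\bar{\mathbb Q}_\ell}}
\nc{\Ap}{\mathfrak A}\nc{\Bd}{\mathfrak B}
\nc{\Gr}{\on{Gr}}\nc{\Sat}{\on{Sat}}\nc{\Rep}{\on{Rep}}\nc{\Res}{\on{Res}}
\nc{\IC}{\on{IC}}\nc{\GL}{\on{GL}}\nc{\pr}{\on{pr}}\nc{\Hom}{\on{Hom}}
\nc{\la}{\lambda}\nc{\La}{\Lambda}\nc{\ga}{\gamma}\nc{\Ga}{\Gamma}
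\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\om}{\omega}\nc{\Om}{\Omega}
\nc{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\nc{\ttimes}{\mathbin{\widetilde{\times}}}
\nc{\pot}[1]{[\![#1]\!]}\nc{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title[Geometric Satake for smooth affine groups]{The geometric Satake equivalence for smooth affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth affine group schemes over $k\pot{t}$ with connected fibers for which the geometric Satake equivalence holds. The Satake category is stable under convolution if and only if it is semisimple, if and only if the group scheme is a special parahoric model of a quasi-reductive group. In this case we compute the monoidal category. It is Tannakian exactly when the loop group has an abelian group of components. This holds for all pseudo-reductive groups, but not for all quasi-reductive groups.
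\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The geometric Satake equivalence produces the dual of a reductive group out of perverse sheaves on its affine Grassmannian. Neither these sheaves nor their convolution require the group to be reductive. We find the exact class of groups for which they form a Tannakian category, and we compute the dual group throughout this class.

Let $k$ be an algebraically closed field, $O=k\pot{t}$ and $K=k\rpot{t}$. Let $\calG$ be any smooth affine $O$-group scheme with connected fibers, and let $G$ be its generic fiber. We have the \emph{loop groups}
\[LG:R\longmapsto G(R\rpot{t}),\qquad L^+\calG:R\longmapsto\calG(R\pot{t}),\]
and the \emph{affine Grassmannian} $\Gr_\calG=LG/L^+\calG$. For a prime $\ell\neq\on{char}(k)$, let $\Sat(\calG)$ be the category of $L^+\calG$-equivariant perverse $\Ql$-sheaves on $\Gr_\calG$. We write $\star$ for convolution, which a priori takes values in the derived category, and $\om$ for total cohomology.

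The group $G$ is \emph{pseudo-reductive} if it has no non-trivial smooth connected unipotent normal $K$-subgroup. It is \emph{quasi-reductive} if it has no such subgroup which is $K$-split. In positive characteristic $K$ is imperfect, and these classes are much larger than the class of reductive groups. They contain the exotic groups and the groups with non-reduced root system of \cite{CGP}, and the second class contains all wound unipotent groups. To a quasi-reductive $G$ we attach a homomorphism
\[\phi:G\longrightarrow H=\prod\nolimits_i\Res_{K_i/K}H_i,\]
where $K_i/K$ is finite, possibly inseparable, and $H_i$ is adjoint and absolutely simple. Every point $x$ in the product of the buildings of the $H_i$ defines \emph{parahoric} models $\calG_x$ of $G$ and $\calH_x$ of $H$ (cf.\ \S\ref{parsec}). They are called \emph{special} if $x$ is a special vertex.

\begin{thm}\label{thmA}
The following conditions are equivalent:\smallskip\\
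\emph{(i)} The category $\Sat(\calG)$ is stable under convolution.\smallskip\\
\emph{(ii)} The category $\Sat(\calG)$ is semisimple.\smallskip\\
\emph{(iii)} The group $G$ is quasi-reductive, and $\calG$ is a special parahoric model of $G$.
\end{thm}

This remains true for disconnected fibers if (iii) is imposed on the identity component (Corollary \ref{disconn}).

Now let $\calG=\calG_x$ be special, and put $\calH=\calH_x$. The loop group of $H$ is the loop group of a reductive group, so the ramified Satake equivalence gives $\Sat(\calH)\simeq\Rep(\hat\calH)$ for a known group $\hat\calH$. This category is graded by the finite abelian group $\pi_H=\pi_0(LH)$. Let $\pi=\pi_0(LG)$, and let $\ga\mapsto\bar\ga$ be the map $\pi\to\pi_H$. We write $D(M)$ for the diagonalizable group with character group $M$.

\begin{thm}\label{thmB}
Let $\calG$ be a special parahoric model of a quasi-reductive group $G$.\smallskip\\
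\emph{(i)} There is an equivalence of monoidal categories
\[(\Sat(\calG),\star)\;\simeq\;\bigoplus_{\ga\in\pi}\Rep(\hat\calH)_{\bar\ga},\qquad (V,\ga)\otimes(V',\ga')=(V\otimes V',\ga\ga').\]
It identifies $\om$ with the forgetful functor, and so makes $\om$ monoidal.\smallskip\\
\emph{(ii)} If $\pi$ is abelian, then exactly one commutativity constraint makes $\om$ symmetric, and $\om$ induces an equivalence of tensor categories
\[(\Sat(\calG),\star)\;\simeq\;(\Rep(\hat\calG),\otimes),\qquad\hat\calG=\bigl(\hat\calH\times D(\pi)\bigr)/D(\pi_H).\]
If $\pi$ is not abelian, there are objects with $\calA_1\star\calA_2\not\simeq\calA_2\star\calA_1$.\smallskip\\
\emph{(iii)} If $G$ is pseudo-reductive, then $\pi$ is abelian. If $\on{char}(k)=p>0$, then every finite $p$-group is a subgroup of $\pi$ for some quasi-reductive $G$.
\end{thm}

Thus \emph{$(\Sat(\calG),\star)$ is Tannakian if and only if $\calG$ is a special parahoric model of a quasi-reductive group and $\pi_0(LG)$ is abelian}. The group $\hat\calG$ cannot be found by dualizing the root datum of $G$, even when $G$ has a split maximal torus. For instance, the exotic group of type $B_n$ has a dual group of type $B_n$ (Example \ref{exotic}). The comparison of $\calG$ with $\calH$ behind (i) holds for integral and modular coefficients as well. For such coefficients we identify the dual group scheme when the $H_i$ are split (Corollary \ref{integral}).

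For constant reductive groups, Theorem \ref{thmB} is the theorem of Mirkovi\'c and Vilonen \cite{MV}, in the form proved by Richarz \cite[Theorem 0.1]{Ri1}. It was extended to special parahoric models of reductive groups by Zhu \cite{Zhu}, Richarz \cite{Ri2}, and Achar, Louren\c co, Richarz and Riche \cite{ALRR}. These works, like the motivic version \cite{CHS}, assume a reductive generic fiber. If $\calG$ is already known to be a parahoric model of a reductive group, then (ii)$\Leftrightarrow$(iii) in Theorem \ref{thmA} is \cite[Theorem B]{Ri2}. Buildings for quasi-reductive groups were constructed by Solleveld \cite{So}, and we share his idea of comparing rational points with those of a reductive group. The parahoric models are due to Louren\c co \cite{Lo}, who characterized them by the ind-projectivity of $\Gr_\calG$. We construct them again, because we need their relation to $H$.

The proof has two parts. In the first we show that $\phi$ maps each connected component of $\Gr_{\calG_x}$ by a universal homeomorphism onto a component of $\Gr_{\calH_x}$. This uses the classification of Conrad, Gabber and Prasad \cite{CGP} and the contractibility of the building.

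In the second part $\calG$ is arbitrary. Then $\Gr_\calG$ need not be ind-proper, and the orbits may come in continuous families. Stability under convolution forces the convolution maps to be generically finite. Semisimplicity forbids invariant divisors in invariant subvarieties. We show that either property forces $\calG$ to be special. The main point is that the intersection of a bounded subgroup with a suitable conjugate is pro-solvable, and that a connected solvable group with no invariant divisor acts transitively.

Finally, let $F$ be any field, $k$ an algebraic closure, and $\Ga=\on{Aut}(k/F)$.

\begin{thm}\label{thmC}
Let $\calG$ be a smooth affine group scheme over $F\pot{t}$ whose base change to $k\pot{t}$ is special parahoric with $\pi$ abelian. Then $\Ga$ acts on $\hat\calG$, and geometric cohomology is an equivalence of tensor categories
\[(\Sat(\calG),\star)\;\simeq\;\bigl(\Rep^c(\hat\calG(\Ql)\rtimes\Ga),\otimes\bigr).\]
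Here $\Rep^c$ consists of the finite dimensional representations which are algebraic on $\hat\calG(\Ql)$ and continuous on $\Ga$.
\end{thm}

In \S\ref{satsec} we fix conventions and state what we use about reductive groups. In \S\ref{parsec} we compare the affine Grassmannians of $G$ and $H$. The group theory needed there is proved in Appendix \ref{app}. Theorem \ref{thmB} is proved in \S\ref{eqsec}, Theorem \ref{thmA} in \S\ref{convsec}, and Theorem \ref{thmC} in \S\ref{galsec}.

\section{The Satake Category}\label{satsec}

\subsection{Conventions}
The coefficient ring $\La$ is $\Ql$, a finite extension of $\mathbb Q_\ell$, the ring of integers of such an extension, or a finite field of characteristic $\ell$. The ind-scheme $\Gr_\calG$ is separated and of ind-finite type \cite[Theorem 1.4]{PR}. It is a union of $L^+\calG$-stable closed subschemes of finite type, on each of which $L^+\calG$ acts through a connected algebraic group. Let $\Sat(\calG,\La)$ be the category of equivariant perverse $\La$-sheaves supported on one of these. It is a full subcategory of the category of all perverse sheaves, and $\Sat(\calG)=\Sat(\calG,\Ql)$.

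Put $\Gr_\calG\ttimes\Gr_\calG=LG\times^{L^+\calG}\Gr_\calG$, with multiplication map $m$ to $\Gr_\calG$. The map $(\pr_1,m)$ identifies it with $\Gr_\calG\times\Gr_\calG$. Let $\calA_1\tbox\calA_2$ be the descent of the pullback of $\calA_1\boxtimes\calA_2$ to $LG\times\Gr_\calG$, formed at a finite level as in \cite[\S2]{Ri1}. We set
\[\calA_1\star\calA_2=m_!(\calA_1\tbox\calA_2).\]
By Verdier duality, condition (i) of Theorem \ref{thmA} does not change if $m_!$ is replaced by $m_*$. If $\La$ is not a field, the product on $\Sat(\calG,\La)$ is, as usual, the $0$-th perverse cohomology of this complex.

For subsets of $G(K)=LG(k)$, the words \emph{closed} and \emph{connected} refer to the Zariski topology of $LG$, while \emph{bounded} refers to the valuation of $K$. A closed bounded subgroup is the group of $k$-points of an affine subgroup scheme of $LG$, and we treat it as a pro-algebraic group. A smooth affine model of $G$ is determined by its group of $O$-points \cite[1.7]{BT}. For a split $K$-torus $S$ we put $S(k)=X_*(S)\otimes k^\times\subset S(K)$.

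\subsection{Groups of Adjoint Type}
We say that a $K$-group $H$ is \emph{of adjoint type} if it is a finite, possibly empty, product $\prod_i\Res_{K_i/K}H_i$ with $K_i/K$ finite and $H_i$ adjoint and absolutely simple. Choose isomorphisms $K_i\simeq k\rpot{u}$. Then $H^\natural=\prod_iH_i$ is a quasi-split reductive group over $k\rpot{u}$, and $LH=LH^\natural$. Let $\Bd$ be the building of $H^\natural$.

Let $S_H\subset H$ be a maximal split torus, with centralizer $T$ and apartment $\Ap$. Let $T^0\subset T(K)$ be the parahoric subgroup, and put $X_H=T(K)/T^0$. A cocharacter of $S_H$ is \emph{regular} if no root vanishes on it. A regular cocharacter defines the positive roots and two opposite unipotent subgroups $U_H^\pm$. We use the following standard facts \cite{BT}, \cite{PR}.

\smallskip\noindent
(H1) Let $H^0$ be the identity component of $H(K)$. The group $\pi_H=H(K)/H^0$ is finite abelian. A closed alcove is a strict fundamental domain for $H^0$ on the contractible space $\Bd$. The stabilizer $H_x$ of $x$ in $H^0$ equals $\calH_x(O)$ for a smooth affine model $\calH_x$ with connected fibers. It is pro-solvable if $x$ lies in an alcove. Every connected bounded subgroup of $H(K)$ lies in some $H_x$.

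\smallskip\noindent
(H2) The group $H^+$ generated by $U_H^\pm(K)$ is the image of the rational points of the simply connected cover. It is transitive on apartments, and $H^0=H^+T^0$. The kernel of $X_H\to\pi_H$ is the image of $H^+\cap T(K)$.

\smallskip\noindent
(H3) For a suitable origin, the walls of $\Ap$ are the zero sets of the functions $a\in\Sigma+\bbZ$, where $\Sigma$ is a reduced root system. The reflections $s_a$ generate $W_{\rm af}=\bbZ\Sigma^\vee\rtimes W$. We identify the stabilizer $W_x\subset W_{\rm af}$ of $x\in\Ap$ with its image in $W$. The point $x$ is special if $W_x=W$, or equivalently if $\al(x)\in\bbZ$ for all $\al\in\Sigma$.

\smallskip\noindent
(H4) Let $x,x'\in\Ap$, and identify $H^0/H_{x'}$ with $H^0x'\subset\Bd$. Its $S_H(k)$-fixed points form the set $W_{\rm af}x'$, and every $H_x$-orbit meets this set in a single $W_x$-orbit. The orbit of $y\in W_{\rm af}x'$ has dimension
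\begin{equation}\label{dim}
d(y)=\#\{a\in\Sigma+\bbZ\;|\;a(x)\geq0>a(y)\}.
\end{equation}
Its closure contains $s_ay$ for each $a$ counted in \eqref{dim}.

\begin{thm}[\cite{MV}, \cite{Ri1}, \cite{Zhu}, \cite{Ri2}, \cite{ALRR}]\label{known}
Let $x$ be special and $\calH=\calH_x$.\smallskip\\
\emph{(i)} If $\La$ is a field, then $\Sat(\calH,\La)$ is stable under convolution. For every $\La$, a perverse sheaf whose cohomology sheaves are constant along the $L^+\calH$-orbits is equivariant \cite[Appendix A]{ALRR}.\smallskip\\
\emph{(ii)} The category $\Sat(\calH)$ is semisimple. The functor $\om$ has a monoidal structure and induces an equivalence $\Sat(\calH)\simeq\Rep(\hat\calH)$, where $\hat\calH$ is the group of inertia invariants in the Langlands dual group of $H^\natural$. For dominant $\mu\in X_H$, the representation $\om(\IC_\mu)$ is irreducible of highest weight $\mu$.\smallskip\\
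\emph{(iii)} Let $\Psi$ be the nearby cycles functor to $\Sat(\calH)$ from the Satake category of $H^\natural$ over a separable closure of $k\rpot{u}$. Then $\Psi$ and the specialization isomorphism $\om\circ\Psi\simeq\om$ are monoidal, and $\Psi$ corresponds to restriction of representations.\smallskip\\
\emph{(iv)} If $H^\natural$ is split, then $\om$ induces a monoidal equivalence $\Sat(\calH,\La)\simeq\Rep(\hat\calH_\La)$ for every $\La$, where $\hat\calH_\La$ is the split reductive $\La$-group dual to $H^\natural$.
\end{thm}

The root system of $\hat\calH$ is $\Sigma^\vee$, cf.\ \cite{Ha}.

\section{Parahoric Group Schemes}\label{parsec}
Let $G$ be a smooth connected affine $K$-group. For a cocharacter $\la$, let $C$ be its centralizer, and let $U^\pm=U_G(\pm\la)$ be the split unipotent subgroups contracted by $\pm\la$, cf.\ \cite[\S2.1]{CGP}. Let $G^+\subset G(K)$ be the group generated by $U^\pm(K)$. A basis of the group of $K$-characters of $G$ defines $\chi:G\to\bbG_m^r$, which is trivial on $G^+$. The next proposition is proved in Appendix \ref{app}.

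\begin{prop}\label{structure}
There are a group $H$ of adjoint type, a homomorphism $\phi:G\to H$, a maximal split torus $S\subset G$ and $\la\in X_*(S)$ with the following properties.\smallskip\\
\emph{(i)} The map $\phi$ kills the $K$-unipotent radical of $G$, and its kernel on $G(\bar K)$ is solvable.\smallskip\\
\emph{(ii)} The torus $S_H=\phi(S)$ is maximal split, $\phi\circ\la$ is regular, and $\phi(G^+)=H^+$.\smallskip\\
If $G$ is quasi-reductive, then moreover:\smallskip\\
\emph{(iii)} We have $C=Z_G(S)$, $C(K)=\phi^{-1}(T(K))$ and $G(K)=G^+C(K)$. The group $C$ is commutative if $G$ is pseudo-reductive.\smallskip\\
\emph{(iv)} A subset of $G(K)$ is bounded if its image under $(\phi,\chi)$ is bounded.
\end{prop}

We fix these data, and let $G(K)$ act on $\Bd$ through $\phi$. By (H2), conjugating $(S,\la)$ under $G^+$ allows us to assume that a given point of $\Bd$ lies in $\Ap$.

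For the rest of this section $G$ is quasi-reductive. For $x\in\Bd$, the group
\[G_x^1=\{g\in G(K)\;|\;\phi(g)\in H_x,\ \chi(g)\in(O^\times)^r\}\]
is bounded by (iv). So it preserves a lattice $O^n$ in a faithful representation of $G$. The schematic closure of $G$ in $\GL_{n,O}\times\calH_x\times\bbG_{m,O}^r$ has $G_x^1$ as its group of $O$-points. Its group smoothening \cite[7.1, Theorem 5]{BLR} is a smooth affine model with the same $O$-points.

\begin{dfn}
The \emph{parahoric model} $\calG_x$ is the fiberwise identity component of this smooth model. We put $G_x=\calG_x(O)$.
\end{dfn}

The scheme $\calG_x$ is affine, being a dilatation of an affine scheme. The group $G_x$ is the identity component of $G_x^1$ and has finite index in it. It depends only on the facet of $x$, and $gG_xg^{-1}=G_{gx}$. The map $\phi$ extends to $\calG_x\to\calH_x$ and induces
\[f:\Gr_{\calG_x}\longrightarrow\Gr_{\calH_x}.\]

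\begin{lem}\label{local}
\emph{(i)} Every connected bounded subgroup of $G(K)$ lies in some $G_x$.\smallskip\\
\emph{(ii)} For all $x,y\in\Bd$, the groups $G_x$ and $H_x$ have the same orbits on $\Gr_{\calH_y}$.\smallskip\\
\emph{(iii)} If $x$ lies in the closure of the facet of $y$, then $G_y\subset G_x$, and $G_x/G_y\to H_x/H_y$ is bijective.
\end{lem}
\begin{proof}
By (H1), a connected bounded subgroup lies in some $G_x^1$, and hence in $G_x$. This gives (i).

The stabilizer in $H^0$ of a point of $\Gr_{\calH_y}$ has the form $H_z$. Apply (H2) to an apartment containing $x$ and $z$. We get $H_x=(H^+\cap H_x)(H_x\cap H_z)$. Since $\phi(G_x^1)\supset H^+\cap H_x$, the group $G_x^1$ is transitive on every $H_x$-orbit. Such an orbit is therefore a finite union of $G_x$-orbits of equal dimension. It is irreducible, and (ii) follows.

In (iii) we have $G_y^1\subset G_x^1$, hence $G_y\subset G_x$. By (ii), the connected group $G_x$ acts transitively on the projective variety $H_x/H_y$. The stabilizer $G_x\cap G_y^1$ is the preimage of a parabolic subgroup of some $\calG_x(O/t^n)$. So it is connected, and equals $G_y$.
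\end{proof}

\begin{prop}\label{homeo}
Let $G^0$ be the normal subgroup of $G(K)$ generated by all $G_y$, and let $x\in\Bd$.\smallskip\\
\emph{(i)} The map $G^0/G_x\to H^0/H_x$ is bijective. In particular, $G_x$ is the stabilizer of $x$ in $G^0$.\smallskip\\
\emph{(ii)} We have $\pi=G(K)/G^0$, and this group is finitely generated. The connected components of $\Gr_{\calG_x}$ are the sets $\Gr^\ga=\ga/G_x$ for $\ga\in\pi$.\smallskip\\
\emph{(iii)} The ind-scheme $\Gr_{\calG_x}$ is ind-proper, and $f$ restricts to universal homeomorphisms $f_\ga:\Gr^\ga\to\Gr_{\calH_x}^{\bar\ga}$.
\end{prop}
\begin{proof}
Fix an alcove $\mathfrak a$, and let $G^\flat$ be generated by the $G_y$ with $y\in\bar{\mathfrak a}$. Form the connected polysimplicial complex
\[\tilde\Bd=(G^\flat\times\bar{\mathfrak a})/\!\sim,\qquad(g,y)\sim(g',y)\iff g^{-1}g'\in G_y.\]
The map $\tilde\Bd\to\Bd$, $(g,y)\mapsto gy$, is an isomorphism on each closed cell. By Lemma \ref{local} (iii), it is also an isomorphism on the open star of each vertex. Hence it is a covering, and so a homeomorphism by (H1). It follows that $G^\flat\bar{\mathfrak a}=\Bd$, so $G^\flat=G^0$. Comparing the orbits of a point of $\bar{\mathfrak a}$ gives (i).

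We may now assume $x\in\bar{\mathfrak a}$. For the moment write $\pi$ for $G(K)/G^0$. By (i), each $f_\ga$ is bijective on $k$-points. Let $I$ be the parahoric subgroup of $G(K)$ attached to $\mathfrak a$, and $G_s$ the one attached to a wall $s$ of $\mathfrak a$. The smooth curve $G_s/I$ maps bijectively onto $\mathbb P^1$, so it is proper. Therefore the varieties
\[G_{s_1}\times^I\cdots\times^IG_{s_n}/I\]
are proper and connected. Their images in $\Gr_{\calG_x}$ lie in $G^0/G_x$, and their images in $H^0/H_x$ include all Schubert varieties. After translation we obtain: for every closed subvariety $Z\subset\Gr_{\calH_x}^{\bar\ga}$, the set $f_\ga^{-1}(Z)$ is a proper closed subvariety of $\Gr_{\calG_x}$. We also see that each $\Gr^\ga$ is connected.

The valuation of $\chi$ and the map $\phi$ define a homomorphism $\pi\to\bbZ^r\times\pi_H$. By (i) its kernel is a quotient of $G_x^1/G_x$, hence finite. So $\pi$ is finitely generated. The corresponding function on $\Gr_{\calG_x}$ is locally constant. Thus a closed subvariety $Y\subset\Gr_{\calG_x}$ meets only finitely many $\Gr^\ga$. For $Z$ large we have $Y\cap\Gr^\ga=Y\cap f_\ga^{-1}(Z)$, which is proper. Hence the $\Gr^\ga$ are open and closed, and are exhausted by the $f_\ga^{-1}(Z)$. As $L^+\calG_x$ is connected, this proves (ii). Each map $f_\ga^{-1}(Z)\to Z$ is proper and bijective, hence a universal homeomorphism. This is the meaning of (iii).
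\end{proof}

\section{The Geometric Satake Equivalence}\label{eqsec}
In this section $G$ is quasi-reductive, $x\in\Ap$ is special, $\calG=\calG_x$ and $\calH=\calH_x$.

\subsection{The Comparison of Satake Categories}
The map $G_x\to H_x$ is in general neither injective nor surjective, so we first compare the two notions of equivariance.

\begin{lem}\label{constant}
Let $x'\in\Bd$. Every $L^+\calG$-equivariant local system $\calL$ on an $H_x$-orbit in $\Gr_{\calH_{x'}}$ is constant.
\end{lem}
\begin{proof}
After changing $x'$, we may assume that $x'\in\Ap$ and that the orbit lies in $H^0/H_{x'}$. Since $W_x=W$, it contains a point $y\in\Ap$ with $\be(y)\leq\be(x)$ for all positive $\be\in\Sigma$. All affine roots counted in \eqref{dim} then have positive linear part. Hence $V=(H_x\cap U_H^+(K))\,y$ is dense and open in the orbit. The action of $\bbG_m$ on $V$ through $\la$ extends to a morphism $c:\bbA^1\times V\to V$ with $c(0,v)=y$.

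As $S(k)\subset G_x$, we have $c^*\calL\simeq\pr_2^*\calL$ on $\bbG_m\times V$. An isomorphism of local systems on a dense open subset of a normal variety extends. Restricting the extension to $\{0\}\times V$ shows that $\calL|_V$ is constant. For the same reason $\calL$ is constant.
\end{proof}

Let $\Sat(\calH,\La)_\delta$ consist of the objects supported on the component $\delta\in\pi_H$.

\begin{thm}\label{compare}
For every $\La$, the functor
\[\Phi:\bigoplus_{\ga\in\pi}\Sat(\calH,\La)_{\bar\ga}\longrightarrow\Sat(\calG,\La),\qquad(\calB,\ga)\longmapsto f_\ga^*\calB,\]
is an equivalence which commutes with $\om$. There are canonical isomorphisms of complexes
\begin{equation}\label{mon}
f_\ga^*\calB\star f_{\ga'}^*\calB'\;\simeq\;f_{\ga\ga'}^*(\calB\star\calB'),
\end{equation}
compatible with the associativity and unit constraints.
\end{thm}
\begin{proof}
By Proposition \ref{homeo}, the functor $f_\ga^*$ is an equivalence on perverse sheaves and preserves cohomology. It sends $L^+\calH$-equivariant sheaves to $L^+\calG$-equivariant ones. So $\Phi$ is well defined, fully faithful, and commutes with $\om$.

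Let $\calA\in\Sat(\calG,\La)$ be supported on $\Gr^\ga$. Then $f_{\ga*}\calA$ is $L^+\calG$-equivariant. By Lemmas \ref{local} (ii) and \ref{constant}, its cohomology sheaves are constant along the $H_x$-orbits. By Theorem \ref{known} (i) it is $L^+\calH$-equivariant. Thus $\Phi$ is essentially surjective.

The homomorphism $\phi$ induces a map
\[\tilde f:\Gr^\ga\ttimes\Gr^{\ga'}\longrightarrow\Gr_\calH^{\bar\ga}\ttimes\Gr_\calH^{\bar\ga'}\]
with $m\circ\tilde f=f_{\ga\ga'}\circ m$. In the coordinates $(\pr_1,m)$ it is $f_\ga\times f_{\ga\ga'}$, so it is a universal homeomorphism. The definition of $\tbox$ by descent gives $\tilde f^*(\calB\tbox\calB')\simeq f_\ga^*\calB\tbox f_{\ga'}^*\calB'$. Applying $m_!$ yields \eqref{mon}. The associativity constraints are defined by the threefold twisted products, and the same argument applies to these. The unit is the skyscraper sheaf at the base point on both sides.
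\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (i) follows from Theorems \ref{compare} and \ref{known} (ii).

The $\pi_H$-grading of $\Rep(\hat\calH)$ is given by a central homomorphism $D(\pi_H)\to\hat\calH$. Assume that $\pi$ is abelian, and map $D(\pi_H)$ antidiagonally to $\hat\calH\times D(\pi)$. A representation of $\hat\calH\times D(\pi)$ is a finitely supported family $(V_\ga)_{\ga\in\pi}$ of representations of $\hat\calH$. It factors through $\hat\calG$ exactly when each $V_\ga$ has degree $\bar\ga$. So the category in (i) is $\Rep(\hat\calG)$, with its tensor product and forgetful functor. The commutativity constraint is unique because $\om$ is faithful. If instead $\ga\ga'\neq\ga'\ga$, choose non-zero objects on $\Gr^\ga$ and $\Gr^{\ga'}$. Their two convolutions are non-zero by (i), and are supported on different components. This proves (ii).

The groups $U^\pm(K)$ are connected, so $G^+\subset G^0$. By Proposition \ref{structure} (iii), $\pi$ is a quotient of $C(K)$, and this group is commutative for pseudo-reductive $G$. The other half of (iii) is Example \ref{nonab} below.
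\end{proof}

\begin{cor}\label{integral}
Assume that $\pi$ is abelian and that all $H_i$ are split. For every $\La$, the functor $\om$ induces a monoidal equivalence
\[\Sat(\calG,\La)\;\simeq\;\Rep\bigl((\hat\calH_\La\times D(\pi))/D(\pi_H)\bigr).\]
This applies to every pseudo-reductive group with a split maximal torus.
\end{cor}
\begin{proof}
Repeat the preceding proof with Theorem \ref{known} (iv). For the last claim, note that $\phi$ is given by surjections $G_{K_i}\to H_i$ (Appendix \ref{app}). These carry a split maximal torus onto a split maximal torus.
\end{proof}

\begin{rmk}\label{weights}
The weights of $\hat\calG$ can be read off from $G$. Put $X=C(K)/(C(K)\cap G_x)$. We claim that
\[X\;\simeq\;X_H\times_{\pi_H}\pi.\]
The natural map is injective by Proposition \ref{homeo} (i). It is surjective because $C(K)$ maps onto $\pi$, and $G^+\cap C(K)$ maps onto $\ker(X_H\to\pi_H)$ by (H2) and Proposition \ref{structure}. Hence the $L^+\calG$-orbits are indexed by the set $X_+$ of elements with dominant image in $X_H$. If $\pi$ is abelian, then $D(X)=(D(X_H)\times D(\pi))/D(\pi_H)$ is a subgroup of $\hat\calG$ with roots $\Sigma^\vee$. For $\mu\in X_+$, the representation $\om(\IC_\mu)$ is irreducible of highest weight $\mu$.
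\end{rmk}

\subsection{Examples}
\begin{ex}\label{exotic}
Let $G$ be basic exotic or basic non-reduced. By Theorem \ref{CGP}, $G(K)$ is the group of rational points of a split simply connected group. Hence $G(K)=G^+$ and $\pi=1$, so $\hat\calG$ is the adjoint quotient of $\hat\calH$. In the exotic case the root system of $H$ is dual to that of $G$. So $\hat\calG$ has the \emph{same} type as $G$. In type $B_n$ we obtain $\on{SO}_{2n+1}$, whereas the dual of the root datum of $G$ belongs to $\on{PSp}_{2n}$. For the group of type $BC_n$ we obtain $\on{SO}_{2n+1}$ as well.
\end{ex}

\begin{ex}\label{nonab}
Let $\on{char}(k)=p$, let $n\geq2$, and let $q\geq n$ be a power of $p$. For an $O$-algebra $R$, the upper unitriangular $n\times n$ matrices $g$ over $R[s]$ with $\deg g_{ij}\leq j-i$ form a group. There are two ring homomorphisms $R[s]\to R$, sending $\sum x_is^i$ to $x_0$ and to $\sum t^ix_i^q$. Let $\calU(R)$ be the subgroup of matrices on which they agree. As a scheme, $\calU$ is the product over all $i<j$ of the hypersurfaces
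\begin{equation}\label{hyp}
x_0=x_0^q+tx_1^q+\cdots+t^dx_d^q,\qquad d=j-i.
\end{equation}
These are smooth over $O$. Over $\bar K$, a linear change of coordinates turns \eqref{hyp} into $x_0=y^q$. So $G=\calU_K$ is a smooth connected unipotent group.

At a $K$-point of \eqref{hyp}, the non-zero terms on the right have distinct valuations modulo $q$, because $d<q$. Thus $v(x_0)=\min_i(i+qv(x_i))$. This gives first $v(x_0)\geq0$, and then $v(x_i)\geq0$ for all $i$. Hence $G(K)=\calU(O)$ is bounded, and $G$ is quasi-reductive. Reducing \eqref{hyp} modulo $t$, we find that
\[\pi=\pi_0(\calU_k)=\{\text{upper unitriangular matrices in }\GL_n(\bbF_q)\}.\]
Every finite $p$-group embeds in such a group. Here $H$ is trivial, and $\Sat(\calG)$ is the category of $\pi$-graded vector spaces. Equations similar to \eqref{hyp} appear in Gabber's non-commutative wound unipotent groups, cf.\ \cite{Co2}.
\end{ex}

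\section{The Converse}\label{convsec}
Now $\calG$ is an arbitrary smooth affine $O$-group with connected fibers. Put $P=\calG(O)$. By a \emph{stable variety} we mean an irreducible closed $P$-stable subvariety of $\Gr_\calG$.

\subsection{Two Geometric Conditions}
Consider the following properties.

\smallskip\noindent
(F) For all stable varieties $Y_1,Y_2$, the map $m:Y_1\ttimes Y_2\to\Gr_\calG$ is generically finite onto its image.

\smallskip\noindent
(D) There are no stable varieties $Z\subset Y$ with $\dim Y=\dim Z+1$.

\begin{lem}\label{FD}
\emph{(i)} If $\Sat(\calG,\La)$ is stable under convolution for some field $\La$, then \emph{(F)} holds.\smallskip\\
\emph{(ii)} If $\Sat(\calG)$ is semisimple, then \emph{(D)} holds.
\end{lem}
\begin{proof}
Let $E=Y_1\ttimes Y_2$ have dimension $d$, and let the closure $Z$ of $m(E)$ have dimension $e$. The complex $\calC=\IC_{Y_1}\tbox\IC_{Y_2}$ is the intersection complex of $E$. Stratify $E$ so that $\calC=\La[d]$ on the open stratum $E_0$, and $\calC$ lies in degrees $<-\dim E'$ on every other stratum $E'$. For general $z\in Z$ we have $\dim(m^{-1}(z)\cap E')\leq\dim E'-e$. So the compactly supported cohomology of $\calC$ on $m^{-1}(z)\cap E'$ lies in degrees at most $\dim E'-2e-1\leq d-2e-2$. Therefore the stalk of $m_!\calC$ at $z$ in degree $d-2e$ is
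\[\mathrm H_c^{2(d-e)}(m^{-1}(z)\cap E_0,\La)\neq0.\]
If $m_!\calC$ is perverse, then $d-2e\leq-e$. Hence $d=e$, which proves (i).

Let $Z\subset Y$ violate (D), and let $j$ be the inclusion of the smooth locus of $Y\setminus Z$ into $Y$. The equivariant perverse sheaf $\calA={}^pj_!\Ql[\dim Y]$ has no non-zero quotient supported off this locus. If it is semisimple, it therefore equals $\IC_Y$. Near the generic point of $Z$ the map $j$ is affine. There $\calA=j_!\Ql[\dim Y]$, and its stalks along $Z$ vanish. But every stalk of $\IC_Y$ on $Y$ is non-zero in degree $-\dim Y$. This proves (ii).
\end{proof}

\subsection{Reduction to Parahoric Groups}
An \emph{overgroup} is a closed connected bounded subgroup $Q\subset G(K)$ containing $P$. Then $Q/P$ is a stable variety. We call $\nu\in X_*(S)$ regular if $\phi\circ\nu$ is regular.

\begin{lem}\label{trans}
Assume \emph{(D)}. Let $Q$ be an overgroup with $\phi(Q)\subset H_x$, where $x\in\Ap$. Let $g=\nu(t)$ with $\nu$ regular, and let $M$ be the identity component of $Q\cap gQg^{-1}$. Then $M$ is pro-solvable and acts transitively on $Q/P\times gQ/P$. Moreover $QgQ=PgP$.
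\end{lem}
\begin{proof}
The element $g$ translates $\Ap$ by a vector which is not parallel to any wall. So the segment $[x,gx]$ contains a point $z$ of an alcove. The group $\phi(M)\subset H^0$ fixes both ends of the segment, and hence lies in the pro-solvable group $H_z$. By Proposition \ref{structure} (i), $M$ is pro-solvable.

The group $M$ contains a congruence subgroup of $P$, so $E=Q\times^M(gQ/P)$ is an irreducible variety. The multiplication map $E\to\Gr_\calG$ is $P$-equivariant and quasi-finite, with image $QgQ/P$. By (D), the variety $E$ has no $P$-stable prime divisor. Consider the two maps
\[E\longleftarrow Q\times gQ/P\longrightarrow E'=Q/P\times gQ/P,\]
the second being $(q,y)\mapsto(q^{-1}P,y)$. They are the quotients by commuting free actions of the connected groups $M$ and $P$. Thus $P$-stable irreducible closed subsets of $E$ correspond to $M$-stable ones of $E'$, with the same codimension. Hence $E'$ has no $M$-stable prime divisor.

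In particular, every $M$-invariant rational function on $E'$ is constant. By Rosenlicht's theorem on rational quotients, $M$ has a dense orbit. An orbit of a connected solvable group is affine, so its complement in $E'$ has pure codimension one. The complement must be empty. So $M$ is transitive on $E'$, and therefore $P$ is transitive on $E$.
\end{proof}

\begin{prop}\label{qred}
If \emph{(F)} or \emph{(D)} holds, then $G$ is quasi-reductive.
\end{prop}
\begin{proof}
Suppose that $V\neq1$ is a split unipotent normal subgroup. Identify the variety $V$ with $\bbA^d_K$ so that $1$ corresponds to $0$, and put $B_n=(t^{-n}O)^d\subset V(K)$. The $P$-conjugates of $B_n$ form a bounded subset of $V(K)$. Embedding $V$ in a unitriangular group, one sees that a bounded subset of $V(K)$ generates a bounded subgroup. Hence the closure $Q_n$ of the group generated by $P$ and $B_n$ is an overgroup. The $Q_n$ increase and their union is unbounded. So $\dim Q_n/P\to\infty$.

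Now $m$ maps $Q_n/P\ttimes Q_n/P$ onto $Q_n/P$, which contradicts (F). Assume (D). Choose $x$ with $\phi(P)\subset H_x$; we may take $x\in\Ap$. Since $\phi$ kills $V$, we have $\phi(Q_n)\subset H_x$ for all $n$. Lemma \ref{trans} with $g=\la(t)$ gives $\dim Q_n/P\leq\dim PgP/P$ for all $n$, again a contradiction.
\end{proof}

\begin{prop}\label{parahoric}
If \emph{(F)} or \emph{(D)} holds, then $\calG=\calG_x$ for some $x\in\Bd$.
\end{prop}
\begin{proof}
By Proposition \ref{qred} and Lemma \ref{local} (i), $P$ lies in some $Q=G_x$, and we may take $x\in\Ap$. We must show that $Y=Q/P$ is a point. Under (F) this follows from $m(Y\ttimes Y)=Y$. Assume (D). By Lemma \ref{trans} with $\nu=\la$, the variety $Y$ is homogeneous under a connected solvable algebraic group $B$, a quotient of $M$. In particular $Y$ is affine. Note that $S(k)\subset M$. There are three steps.

\smallskip\noindent
(1) \emph{The torus $S(k)$ has a fixed point $y_0\in Y$.}\smallskip\\
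The maximal tori of $B$ are conjugate. So it suffices to show that the stabilizer of a point of $Y$ contains one of them. Otherwise some non-trivial character of $B$ vanishes on the stabilizer, and defines a non-constant unit on $Y$. Pull this unit back to an algebraic quotient of $Q$. By Rosenlicht's unit theorem it is a scalar multiple of a character, necessarily trivial on $P$. So the unit is $P$-invariant. Its fibers contradict (D).

\smallskip\noindent
(2) \emph{The torus $S(k)$ acts trivially on $Y$.}\smallskip\\
Let $\nu$ be regular, $g=\nu(t)$ and $M_n=Q\cap g^nQg^{-n}$ for $n\geq1$. By Proposition \ref{homeo} (i), $M_n$ is the pointwise stabilizer of $[x,g^nx]$ in $G^0$. So the $M_n$ decrease. Each is transitive on $Y$ by Lemma \ref{trans}. Their images in an algebraic quotient of $Q$ stabilize, and the stable value is the image of $M_\infty=\bigcap_nM_n$. Hence $M_\infty$ is transitive on $Y$.

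Choose a $Q$-stable lattice in a faithful representation of $G$. It has a basis of $S(k)$-eigenvectors; let $\nu_i$ be their weights under $\nu$. For $h\in M_\infty$, the matrices $g^{-n}hg^n$ have integral entries $t^{n(\nu_j-\nu_i)}h_{ij}$ for all $n$. Thus $h_{ij}=0$ whenever $\nu_j<\nu_i$. So the map $\bbG_m\to Q$, $s\mapsto\nu(s)^{-1}h\nu(s)$, extends to $\bbA^1$. For $y=hy_0$, the orbit map
\[s\longmapsto\nu(s)^{-1}y=\nu(s)^{-1}h\nu(s)\,y_0\]
therefore extends over $0$. This holds for every $y\in Y$. The same argument for $-\nu$ extends the orbit map over $\infty$. As $Y$ is affine, the map is constant. The images of the regular cocharacters generate $S(k)$, and the claim follows.

\smallskip\noindent
(3) \emph{The variety $Y$ is a point.}\smallskip\\
A torus in the special fiber of $\calG_x$ lifts to a split torus over $O$ \cite[XI, 4.1]{SGA3}, so its dimension is at most $\dim S$. Hence $S(k)$ is a maximal torus of each $\calG_x(O/t^n)$. By (2), $Q$ acts on $Y$ through a connected unipotent group $N$. If $Y$ is not a point, the image of $P$ is a proper connected subgroup of $N$. It then lies in a connected subgroup of codimension one, whose orbit through the base point is a $P$-stable prime divisor in $Y$. This contradicts (D).
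\end{proof}

\subsection{Special Vertices}
\begin{prop}\label{special}
Let $G$ be quasi-reductive and $\calG=\calG_x$. If $x$ is not special, then both \emph{(F)} and \emph{(D)} fail.
\end{prop}
\begin{proof}
By Lemma \ref{local} (ii) and Proposition \ref{homeo}, we may work with the $H_x$-orbits on $H^0/H_x$, where $x\in\Ap$. For $\nu\in\bbZ\Sigma^\vee$ let $Y_\nu$ be the closure of the orbit of $x+\nu$. By \eqref{dim},
\begin{equation}\label{dimtr}
\dim Y_\nu=\sum_{\be>0}|\be(\nu)|.
\end{equation}

Choose a regular $\nu\in\bbZ\Sigma^\vee$ and $w\in W\setminus W_x$. Suppose that $m:Y_\nu\ttimes Y_{w\nu}\to Z$ is generically finite onto its image $Z$. Let $z\in\Ap$ lie in the open orbit of $Z$. The fiber over $z$ is finite and non-empty. For reasons of dimension, it lies in the twisted product of the two open orbits. Its points $(y,z)$ are fixed by the connected group $S_H(k)$. By (H4), we get $y=x+w_1\nu$ and then $z=y+w_2w\nu$, with $w_1,w_2\in W_x$. The regular vectors $w_1\nu$ and $w_2w\nu$ lie in different chambers. So \eqref{dimtr} gives $\dim Z<\dim Y_\nu+\dim Y_{w\nu}$, a contradiction. Thus (F) fails.

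Next choose a simple root $\al$ with $\al(x)\notin\bbZ$. Let $y=x+\nu$, where $\nu\in\bbZ\Sigma^\vee$ satisfies $\be(\nu)>3$ for all $\be>0$. Put $n=\lfloor\al(y)\rfloor$ and $a=n-\al$. Then $a(x)\geq0>a(y)$. So the closure of the orbit of $y$ contains
\[y'=s_ay=s_\al y+n\al^\vee=y-(\al(y)-n)\al^\vee.\]
For $z\in\{y,y'\}$ we have $\be(z)>\be(x)$ for all $\be>0$, and \eqref{dim} becomes
\[d(z)=\sum_{\be>0}\bigl(\lceil\be(z)\rceil-\lceil\be(x)\rceil\bigr).\]
The reflection $s_\al$ permutes the positive roots $\be\neq\al$, and their sum vanishes on $\al^\vee$. Hence these roots contribute the same amount to $d(y)$ and to $d(y')$. Finally $\lceil\al(y)\rceil=n+1$ and $\lceil\al(y')\rceil=n$. So $d(y')=d(y)-1$, and (D) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorems \ref{compare} and \ref{known}, (iii) implies (i) and (ii). Conversely, each of (i) and (ii) implies (iii) by Lemma \ref{FD} and Propositions \ref{qred}, \ref{parahoric} and \ref{special}.
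\end{proof}

\begin{rmk}
The same proof gives (i)$\Leftrightarrow$(iii) for every coefficient field $\La$. The theorem shows that the class of special models does not depend on the choice of $\phi$. It also shows that a constant group $G_0\otimes_kO$ satisfies (i) or (ii) only if $G_0$ is reductive, since the unipotent radical of $G_0$ is split.
\end{rmk}

For a group scheme with disconnected fibers, the objects of the Satake category are perverse sheaves together with an equivariant structure.

\begin{cor}\label{disconn}
Let $\calG'$ be any smooth affine $O$-group scheme, and let $\calG$ be its fiberwise identity component. Then $\Sat(\calG')$ is stable under convolution if and only if it is semisimple, if and only if $\calG$ is a special parahoric model of a quasi-reductive group.
\end{cor}
\begin{proof}
Let $G'=\calG'_K$, and let $\calC$ be the category of $L^+\calG$-equivariant perverse sheaves on $LG'/L^+\calG$. Pullback $\rho^*$ and pushforward $\rho_*$ along the finite \'etale map
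\[\rho:L^+\calG\backslash LG'/L^+\calG\longrightarrow L^+\calG'\backslash LG'/L^+\calG'\]
are exact and adjoint on both sides. Every object is a direct summand of its image under $\rho^*\rho_*$, resp.\ $\rho_*\rho^*$. Moreover $\rho^*(\calA\star\calA')$ is a summand of $\rho^*\calA\star\rho^*\calA'$, and $\calB\star\calB'$ is a summand of $\rho^*(\rho_*\calB\star\rho_*\calB')$. So each of the two properties holds for $\Sat(\calG')$ exactly when it holds for $\calC$. Each passes from $\calC$ to its direct factor $\Sat(\calG)$, and then $\calG$ is special by Theorem \ref{thmA}.

Conversely, let $\calG=\calG_x$ be special. By Theorem \ref{thmA}, every $G'(K)$-conjugate of $G_x$ has the form $G_{x'}$ with $x'$ special. Translate each component of $LG'$ to the neutral one, and apply Proposition \ref{homeo} and Lemmas \ref{local} and \ref{constant}. It remains to check two claims for special vertices $x,x',x''$ of an alcove: the intersection complexes of the $H_x$-orbit closures in $H^0/H_{x'}$ have no extensions, and their convolutions with those of the $H_{x'}$-orbit closures in $H^0/H_{x''}$ are perverse.

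Demazure resolutions \cite[\S8]{PR} and the decomposition theorem express the stalks and the convolutions of these complexes through the Kazhdan--Lusztig basis for $W_{\rm af}$, as in \cite{Sp}. By \eqref{dim}, the orbit dimensions $\sum_{\be>0}|\be(y-x)|$, for $y\in x'+\bbZ\Sigma^\vee$, all have the same parity. So all stalks and costalks lie in degrees of one parity. The orbits are paved by affine spaces, and the first claim follows. The second claim depends only on the Coxeter system $W_{\rm af}$. So we may replace $H$ by the split adjoint group with root system $\Sigma$. Then $x,x',x''$ are conjugate under $H(K)$, and Theorem \ref{known} (i) applies.
\end{proof}

\section{Galois Descent}\label{galsec}
\begin{proof}[Proof of Theorem \ref{thmC}]
A purely inseparable extension of $F$ changes neither side, so we assume that $F$ is perfect. Write $\calG_x$ for the base change of $\calG$ to $O$.

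\smallskip\noindent
(1) \emph{The action of $\Ga$ on $(\Sat(\calG_x),\star,\om)$ respects the monoidal structure of $\om$.}\smallskip\\
The field $F\rpot{t}$ has degree of imperfection at most one. By Remark \ref{rational}, we may choose $H$ and $\phi$ over it. Its finite extensions have the form $F_i\rpot{u}$ with $F_i/F$ finite. So $H^\natural$ descends to the reductive group $\prod_i\Res_{F_i\rpot{u}/F\rpot{u}}H_i$. The vertex $x$ is the only point of $\Bd$ fixed by $G_x$, hence it is fixed by $\Ga$. Thus $\Ga$ acts semilinearly on $\calH_x$, and the monoidal equivalence $\Phi$ is $\Ga$-equivariant. It suffices to prove the claim for $\calH_x$.

Extend $\sigma\in\Ga$ to an automorphism of a separable closure of $k\rpot{u}$ which fixes $u$. By transport of structure, it is compatible with the monoidal functor $\Psi$ of Theorem \ref{known} (iii), and with the isomorphism $\om\circ\Psi\simeq\om$. It respects the monoidal structure of $\om$ on the source of $\Psi$, cf.\ \cite[\S5]{Ri1}. This gives the claim on objects of the form $\Psi(\calA)$. Every object of $\Sat(\calH_x)$ is a direct summand of such an object, because $\Psi$ is restriction to a reductive subgroup. The claim follows by naturality.

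\smallskip\noindent
(2) \emph{The equivalence.}\smallskip\\
By (1), $\Ga$ acts on the group $\hat\calG$ of tensor automorphisms of $\om$, and $\calA\mapsto\om(\calA_k)$ is a tensor functor to $\Rep^c(\hat\calG(\Ql)\rtimes\Ga)$. We conclude as in \cite[Theorem 5.1]{Ri1}. Let $\mu$ run through representatives for the $\Ga$-orbits in $X_+$. Its stabilizer $\Ga_\mu$ is open, and $\IC_\mu$ is defined over the fixed field $F_\mu$. Since $\Sat(\calG_x)$ is semisimple, the functor
\[\calA\longmapsto\bigl(\Hom(\IC_{\mu,k},\calA_k)\bigr)_\mu\]
identifies $\Sat(\calG)$ with the direct sum of the categories of continuous finite dimensional representations of the $\Ga_\mu$. Its inverse sends $V_\mu$ to the pushforward of $\IC_\mu\otimes V_\mu$ from $F_\mu$ to $F$. In the same way, $V\mapsto(\Hom_{\hat\calG}(\om(\IC_{\mu,k}),V))_\mu$ identifies $\Rep^c(\hat\calG(\Ql)\rtimes\Ga)$ with this direct sum, with inverse given by induction. By Theorem \ref{thmB} (ii), our functor is compatible with the two identifications.
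\end{proof}

\appendix
\section{Quasi-Reductive Groups}\label{app}
We prove Proposition \ref{structure}. In characteristic $p$ we have $[K:K^p]=p$, and the classification of pseudo-reductive groups takes the following form. See \cite[Theorem 10.2.1, \S10.1, \S7.3, \S9.9]{CGP}, and the summary in \cite[Theorems 2.3.6 and 2.3.8]{Co1}.

\begin{thm}[Conrad, Gabber, Prasad]\label{CGP}
The derived group of a pseudo-reductive $K$-group is a quotient of a group $\tilde G=\prod_i\Res_{E_i/K}G_i$ by a central subgroup scheme, where $E_i/K$ is finite and each $G_i$ is of one of the following kinds.\smallskip\\
\emph{(i)} It is simply connected and absolutely almost simple.\smallskip\\
\emph{(ii)} It is basic exotic. Then it maps canonically to a simply connected absolutely almost simple $E_i$-group with the dual root system, which is not simply laced.\smallskip\\
\emph{(iii)} It is basic non-reduced, of type $BC_n$. Then it maps canonically to $\Res_{E_i^{1/2}/E_i}\on{Sp}_{2n}$.\smallskip\\
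The maps in \emph{(ii)} and \emph{(iii)} are homeomorphisms on $E_i$-points for the valuation topology. They carry maximal tori isogenously onto maximal tori, and likewise for maximal split tori.
\end{thm}

Combining these maps, we get $\xi:\tilde G\to\tilde H=\prod_i\Res_{K_i/K}\tilde H_i$, with $\tilde H_i$ simply connected and absolutely almost simple. It is a homeomorphism on $K$-points. It is surjective, because the $K$-points of a smooth connected $K$-group are Zariski dense.

\begin{proof}[Proof of Proposition \ref{structure}]
Let $R$ be the $K$-unipotent radical of $G$, and let $G'$ be the derived group of the pseudo-reductive group $\bar G=G/R$. Apply Theorem \ref{CGP} to $\bar G$. Let $H_i$ be the adjoint group of $\tilde H_i$, and put $H=\prod_i\Res_{K_i/K}H_i$. If $G$ is quasi-reductive, then $R$ is wound and commutes with all tori \cite[B.3.5, B.4.4]{CGP}.

\smallskip\noindent
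(1) \emph{Construction of $\phi$, and part} (i).\smallskip\\
The map $\xi$ gives surjections $\tilde G_{K_i}\to H_i$. They kill the center, so they factor through surjections $G'_{K_i}\to H_i$, with kernels $N_i$. Over $\bar K$, the group $N_i$ contains the radical of $G'_{\bar K}$, and the connected group $\bar G_{\bar K}$ acts on the semisimple quotient by inner automorphisms. So $N_i$ is normal in $\bar G_{K_i}$. Conjugation now defines $\bar G_{K_i}\to\on{Aut}(H_i)^0=H_i$, which extends the map on $G'_{K_i}$. By adjunction we obtain $\phi:G\to\bar G\to H$.

The map $\tilde G\to H$ has finite kernel on maximal tori. So the identity component of its reduced kernel over $\bar K$ is unipotent. The group of components is abelian, being a finite normal subgroup of a connected group. As $R$ and $\bar G/G'$ are solvable, (i) follows.

\smallskip\noindent
(2) \emph{Part} (ii).\smallskip\\
A maximal split torus $\tilde S$ of $\tilde G$ maps onto a maximal split torus $S_H$ of $H$. Choose a cocharacter of $\tilde S$ with regular image in $S_H$. The image of $\tilde S$ in $\bar G$ lifts isomorphically to a torus of $G$, and the cocharacter lifts with it. We write $\la$ for all these cocharacters. Let $S$ be a maximal split torus of $G$ containing the lift. Then $\phi(S)=S_H$.

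The functor $U(\la)$ preserves surjections \cite[2.1.9]{CGP}. It vanishes on central subgroups and on commutative quotients. Hence $U_{\tilde G}(\la)\simeq U_{\bar G}(\la)$ and $U_{\tilde H}(\la)\simeq U_H^+$. The $K$-points of $U(\la)$ are the elements $g$ with $\la(t)^ng\la(t)^{-n}\to1$. So $\xi$ induces a homeomorphism $U_{\bar G}(\la)(K)\to U_H^+(K)$. The kernel of $U^+\to U_{\bar G}(\la)$ is $U_R(\la)$. It is split \cite[2.1.10]{CGP}, and it is trivial if $G$ is quasi-reductive. The same applies to $-\la$. Thus
\begin{equation}\label{unip}
\phi:U^\pm(K)\longrightarrow U_H^\pm(K)
\end{equation}
is surjective, and is a homeomorphism for the valuation topology if $G$ is quasi-reductive. This proves (ii). From now on $G$ is quasi-reductive.

\smallskip\noindent
(3) \emph{Part} (iii).\smallskip\\
Since $\phi(C)\subset T$, the group $C$ is solvable. So $C/R=Z_{\bar G}(\la)$ is solvable and pseudo-reductive, hence commutative \cite[1.2.3, 1.2.4]{CGP}. The centralizer of $S$ in $C$ contains $R$ and maps onto $C/R$. Thus $S$ is central in $C$, and $C=Z_G(S)$.

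Consider the open cells $\Om=U^-CU^+$ and $\Om_H=U_H^-TU_H^+$. Let $J$ be the quotient of $H_{\bar K}$ by its radical. Both $G_{\bar K}$ and $H_{\bar K}$ map onto $J$ with solvable kernel, and their open cells map onto the open cell of $J$. Each cell is stable under the kernel. Indeed, a connected solvable group is equal to its own open cell \cite[2.1.12]{CGP}, and every component of the kernel meets the centralizer of $\la$. So both cells are full preimages, and $\Om=\phi^{-1}(\Om_H)$.

Together with the injectivity of \eqref{unip}, this gives $\phi^{-1}(T(K))=C(K)$. The image of $H^+$ in $J$ is dense. Hence there are finitely many $g_j\in G^+$ such that the sets $\phi(g_j)\Om_H$ cover $H$. Then the $g_j\Om$ cover $G$, and $G(K)=G^+C(K)$.

\smallskip\noindent
(4) \emph{Part} (iv).\smallskip\\
Let $B\subset G(K)$ have bounded image under $(\phi,\chi)$. Boundedness can be tested on any finite affine open cover, after splitting the set into finitely many pieces \cite[1.1]{BLR}. Using the cover in (3), we may assume that $\phi(B)$ is a bounded subset of $\Om_H(K)$. It then suffices to treat subsets of $U^\pm(K)$ and of $C(K)$.

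A subset of $U^\pm(K)$ is bounded if and only if its conjugates under $\la(t)^{\pm n}$ tend uniformly to $1$. This condition is preserved by the homeomorphism \eqref{unip} and by its inverse.

The group $C/S$ is an extension of the commutative group $C/RS$ by $R$. The group $C/RS$ contains no $\bbG_m$, by the maximality of $S$. It contains no $\bbG_a$ either. Indeed, a commutative extension of $\bbG_a$ by a split torus splits, and $C/R$ is pseudo-reductive. The group $R$ is a successive extension of commutative wound groups \cite[B.3.2]{CGP}. Now a smooth commutative $K$-group without subgroups $\bbG_a$ or $\bbG_m$ has a N\'eron model of finite type \cite[10.2, Theorem 1]{BLR}, and this property is stable under extensions \cite[7.5, Proposition 1]{BLR}. So $(C/S)(K)$ is bounded. The torsor $C\to C/S$ is Zariski locally trivial. Hence $C(K)=S(K)B_0$ with $B_0$ bounded.

It remains to see that $(\phi,\chi)$ has finite kernel on $S$. A subtorus of $S\cap\ker\phi$ commutes with $C$, and with $U^\pm(K)$ by the injectivity of \eqref{unip}. So it is central in $G$. The determinants of $G$ on its weight spaces in a faithful representation are $K$-characters of $G$. If the subtorus is also killed by $\chi$, all its weights therefore vanish, and it is trivial.
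\end{proof}

\begin{rmk}\label{rational}
The group $\tilde G$ and the map $\xi$ exist over every field of degree of imperfection at most one. They are compatible with separable extensions between such fields, cf.\ the references for Theorem \ref{CGP}. Step (1) uses nothing else. So if $G$ is defined over $F\rpot{t}$, with $F$ perfect and $k=\bar F$, then $H$ and $\phi$ can be defined over $F\rpot{t}$.
\end{rmk}

\end{document}
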